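\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A Wallach set for Macdonald polynomials and Haglund's positivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 17B37, 22E46, 60B20.}
\keywords{Macdonald polynomials, Jack polynomials, Schur positivity, dynamical Weyl group, circular ensembles}

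\begin{document}

\begin{abstract}
Haglund conjectured that the Schur coefficients of
$J_\mu(X;q,q^k)/(1-q)^{|\mu|}$ lie in $\mathbb N[q]$. We obtain two partial
results. For every $\mu$, the conjecture holds for all but finitely many $k$.
For every $k$, the coefficients are nonnegative at all real $q\geq0$ when $\mu$
is a rectangle or one of three kinds of near-rectangle; this includes the Jack
case $q=1$. For these shapes we determine all real exponents $k$ that give
positivity. We also determine the values of $\beta$ for which every character
of $U(m)$ has nonnegative mean in the circular $\beta$-ensemble. The main proof
writes a Schur coefficient as a trace on a zero weight space and applies the
unitarity of Stein's complementary series.
\end{abstract}

\maketitle

\section{Introduction}

Haiman~\cite{Hai01} proved that the modified Macdonald polynomials are Schur
positive. Many symmetric functions built from them now have positive
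formulas, among them those of the shuffle theorem of Carlsson and
Mellit~\cite{CM18}, its rational form~\cite{Mel21}, and the $(km,kn)$-square
paths theorem of Qiu and Zhang~\cite{QZ26}. Much less is known about the Schur
expansion of Macdonald's own polynomials $P_\mu(X;q,t)$ and their
\emph{integral forms} $J_\mu(X;q,t)$. For partitions $\lambda,\mu$ of $n$ and
a positive integer $k$, put
\[
H^{(k)}_{\lambda\mu}(q):=\frac{\langle J_\mu(X;q,q^k),s_\lambda\rangle}{(1-q)^n}\in\mathbb Z[q].
\]

\begin{conjecture}[Haglund; see \cite{AHW21,Yoo15}]\label{conj}
We have $H^{(k)}_{\lambda\mu}(q)\in\mathbb N[q]$.
\end{conjecture}

Yoo~\cite{Yoo12,Yoo15} treated special families of shapes, including two-column
shapes and hooks, and Bhattacharya~\cite{Bha22} treated pairs of partitions with
Kostka number one. Using a finite Gelfand pair, He~\cite{He22} proved that the
values are nonnegative when $k=2$ and $q$ is an odd prime power. Haglund, Kim, Oh, and
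Yoo~\cite{HKOY26} recently studied the $e$-expansion of $J_\mu$. At $q=1$ the
conjecture predicts that the Jack polynomial $J_\mu^{(1/k)}$ is Schur positive.
Alexandersson, Haglund, and Wang~\cite{AHW21} studied this case, and to our knowledge it is also open.

Call a partition $\mu$ with $m$ columns \emph{near-rectangular} if its column
lengths satisfy one of the following conditions:
\[
\text{(i)}\ \ \mu'_1-\mu'_m\leq1,\qquad
\text{(ii)}\ \ \mu'_2=\cdots=\mu'_m,\qquad
\text{(iii)}\ \ \mu'_1=\cdots=\mu'_{m-1}.
\]
Rectangles, hooks, and two-column shapes are near-rectangular.

\begin{theorem}\label{thmmain}
If $\mu$ is near-rectangular, then $H^{(k)}_{\lambda\mu}(q)\geq0$ for all
$\lambda$, all $k\geq1$, and all real $q\geq0$. In particular, $J_\mu^{(1/k)}$ is
Schur positive.
\end{theorem}

The central step is a sharp statement for real exponents. For $m\geq2$, let
\[
\cW_m:=\{1,2,\ldots,m-1\}\cup(m-1,\infty).
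\]
This set has the same form as the Wallach set of a symmetric cone.

\begin{theorem}\label{thmWallach}
Let $m\geq2$, $0<q<1$, and $\theta>0$. The following are equivalent.
\begin{enumerate}
\item $\theta\in\cW_m$.
\item $P_\mu(X;q,q^\theta)$ has nonnegative Schur coefficients for every
near-rectangular $\mu$ with $m$ columns.
\item $P_{(m)}(X;q,q^\theta)$ has nonnegative Schur coefficients.
\end{enumerate}
\end{theorem}

The same proof gives a result on random matrices. The \emph{circular
$\beta$-ensemble} is the probability measure on $(S^1)^m$ with density
proportional to $\prod_{i<j}|w_i-w_j|^\beta$.

\begin{theorem}\label{thmCBE}
Let $m\geq2$ and $\beta>0$. Every irreducible character of $U(m)$ has nonnegative
mean in the circular $\beta$-ensemble if and only if $2/\beta\in\cW_m$.
\end{theorem}

For arbitrary shapes we prove the coefficientwise statement when $k$ is large.

\begin{theorem}\label{thmlarge}
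For every partition $\mu$ there is an integer $k_0(\mu)$ such that
$H^{(k)}_{\lambda\mu}(q)\in\mathbb N[q]$ for all $\lambda$ and all $k\geq k_0(\mu)$.
\end{theorem}

These results do not settle Conjecture~\ref{conj}. Theorem~\ref{thmmain} concerns
values rather than coefficients, and it covers only near-rectangular shapes.
The proof of Theorem~\ref{thmlarge} gives no useful bound on $k_0(\mu)$.

The proof of Theorem~\ref{thmWallach} has two parts. We first write a Schur
coefficient as the trace of a Coxeter element of the dynamical Weyl group. This
step is a $q$-analogue of the matrix model of Killip and Nenciu~\cite{KN04}.
Other trace formulas for Macdonald polynomials, also built from oscillators, are
due to Cantini, de Gier, and Wheeler~\cite{CdGW15}. We then compare the Coxeter
element with the longest element, which defines the invariant Hermitian form on a spherical
representation of $GL_m(\mathbb C)$ with parameter $\rho/\theta$. For integer
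$\theta$ this representation is induced from Stein's complementary series and
characters, so it is unitary. This explains why integers are special in
Conjecture~\ref{conj}.

Section~\ref{sec:prelim} collects the results that we quote.
Section~\ref{sec:trace} proves the trace formula, and Section~\ref{sec:main}
proves the four theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric functions}\label{subsec:sym}
We follow Macdonald~\cite[Chapter~VI]{Mac95}. Write $\langle\cdot,\cdot\rangle$ for
the Hall scalar product, $\mu'$ for the conjugate of $\mu$, and
$n(\mu)=\sum_i(i-1)\mu_i$. Put $(x;t)_a=\prod_{0\le i<a}(1-xt^i)$.
If $a(u)$ and $l(u)$ are the arm and leg of a cell, then
\[
J_\mu=\prod_{u\in\mu}\bigl(1-q^{a(u)}t^{l(u)+1}\bigr)\cdot P_\mu .
\]
The polynomial $P_\mu$ involves only the $s_\lambda$ with $\lambda\leq\mu$ in dominance order, and
\begin{equation}\label{eqspecial}
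P_\mu(X;1,t)=e_{\mu'},\qquad
P_\mu(X;q,0)=\sum_\lambda K_{\lambda'\mu'}(q)s_\lambda ,
\end{equation}
where the Kostka--Foulkes polynomials $K_{\lambda'\mu'}(q)$ lie in $\mathbb N[q]$.

The formula of Haglund, Haiman, and Loehr~\cite[Section~8]{HHL05} writes each
monomial coefficient of $J_\mu$ as a sum of monomials in $q,t$, each multiplied by $n$ factors of the
form $1-q^it^j$. Hence $H^{(k)}_{\lambda\mu}$ is a polynomial. Since
$P_\mu(X;q^{-1},t^{-1})=P_\mu(X;q,t)$, it satisfies
\begin{equation}\label{eqpal}
q^{D}H^{(k)}_{\lambda\mu}(q^{-1})=H^{(k)}_{\lambda\mu}(q),
\qquad D:=n(\mu')+k\bigl(n(\mu)+n\bigr)-n .
\end{equation}

Fix $m\geq2$ and $0<q,t<1$. Let $T=\{w\in(S^1)^m:w_1\cdots w_m=1\}$, and let
$\mathcal K$ be the ring of symmetric polynomial functions on $T$. It is spanned by
the characters of $SU(m)$. For $f\in\mathcal K$, define
\[
\phi(f):=\frac{\int_Tf\Delta}{\int_T\Delta},\qquad
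\Delta:=\prod_{i\neq j}\frac{(w_i/w_j;t)_\infty}{(qw_i/w_j;t)_\infty}.
\]
Let $p_\kappa:=P_\kappa(w_1,\ldots,w_m;t,q)$; note the order of the parameters.
As a function on $T$, it is unchanged when a constant is added to all $m$ parts of $\kappa$.
The $p_\kappa$ with $\kappa_m=0$ form an orthogonal basis of $\mathcal K$ for the form
$\phi(f\bar g)$. Moreover,
\begin{equation}\label{eqpk}
p_{(1^j)}=e_j(w),\qquad \overline{p_{(a)}}=p_{(a^{m-1})},\qquad
\prod_{i=1}^m\frac{(qyw_i;t)_\infty}{(yw_i;t)_\infty}
=\sum_{a\geq0}\frac{(q;t)_a}{(t;t)_a}\,p_{(a)}y^a .
\end{equation}

\begin{lemma}\label{lemcoef}
If $|\lambda|=|\mu|$ and $\mu_1\leq m$, then
$\langle P_\mu(X;q,t),s_\lambda\rangle=\phi(s_{\lambda'}\overline{p_{\mu'}})/\phi(|p_{\mu'}|^2)$.
\end{lemma}

\begin{proof}
The product $\prod_{i,j}(1+x_iw_j)$ equals both $\sum_\mu P_\mu(X;q,t)p_{\mu'}$ and
$\sum_\lambda s_\lambda(X)s_{\lambda'}(w)$. Thus the left side is the coefficient
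of $p_{\mu'}$ in $s_{\lambda'}(w)$. Now use orthogonality.
\end{proof}

We also need the \emph{Whittaker polynomials}. For $N\in\mathbb N^{m-1}$, let
$W_N:=P_\kappa(w;t,0)$, where $\kappa_m=0$ and $\kappa_i-\kappa_{i+1}=N_i$. Put
$\|N\|:=\sum_iiN_i=|\kappa|$. Define operators on $\mathcal K$ by
\[
\mathsf a_iW_N=(1-t^{N_i})W_{N-\epsilon_i},\qquad
\mathsf d_iW_N=W_{N+\epsilon_i}\qquad(1\leq i<m),
\]
where $\epsilon_i$ is the $i$th unit vector. Set $\mathsf a_0=\mathsf d_m=1$ and
$X_i:=\mathsf a_{i-1}\mathsf d_i$ for $1\leq i\leq m$. Thus $X_i$ adds a cell to row $i$.
We identify $f\in\mathcal K$ with the operator of multiplication by $f$.

The next proposition is the specialization of Macdonald's Pieri rules, norm
formula, and Cauchy identity; see also Borodin and Corwin~\cite[Section~3.1]{BC14}.

\begin{proposition}\label{propWhit}
Let $E(x):=1/(x;t)_\infty=\sum_ax^a/(t;t)_a$.
\begin{enumerate}
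\item For $1\leq p<m$, we have
\[
\overline{e_p}=e_{m-p}=\sum_{|I|=p}\ \prod_{i\in I,\ i+1\notin I}\mathsf a_i\prod_{i\notin I,\ i+1\in I}\mathsf d_i,
\]
where $I\subseteq\{1,\ldots,m\}$ and $1\leq i<m$.
\item We have $Q(y):=\prod_iE(yw_i)=E(yX_1)E(yX_2)\cdots E(yX_m)$.
\item The $W_N$ are orthogonal on $T$ for the weight
$\Delta_0:=\prod_{i\neq j}(w_i/w_j;t)_\infty$. Their squared norms are
$c\prod_i(t;t)_{N_i}$, with $c$ independent of $N$.
\item On $T$, we have
\[
\sum_N\frac{q^{\|N\|}|W_N|^2}{\prod_i(t;t)_{N_i}}=(q^m;t)_\infty\prod_{i,j}E(qw_i/w_j).
\]
\end{enumerate}
\end{proposition}

\subsection{The dynamical Weyl group}\label{subsec:dyn}
Let $0<v\leq1$. Write $[x]=(v^x-v^{-x})/(v-v^{-1})$, with $[x]=x$ when $v=1$.
A \emph{module} is a finite-dimensional type~$1$ module for
$U_v(\mathfrak{sl}_m)$, or for $\mathfrak{sl}_m$ when $v=1$. We give each module a positive definite
inner product that is invariant for the compact real form. The tensor product of two
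such inner products is again invariant.

Let $U_i$ be the copy of $U_v(\mathfrak{sl}_2)$ at node $i$. The zero weight space $V[0]$ of a module is the
orthogonal sum of its intersections with the $U_i$-isotypic components of highest
weights $0,2,4,\ldots$. For real $x\geq0$, let $\cR_i(x)$ act on the summand of highest weight $2s$ by
\begin{equation}\label{eqR}
\prod_{j=1}^s\frac{[j-x]}{[j+x]}.
\end{equation}
Then $\cR_i(x)$ is self-adjoint. It is invertible unless $x$ is a positive integer.
Also $\cR_i(0)=1$, and $\cR_i(1)$ is the projection onto the $U_i$-invariants.

\begin{theorem}[Tarasov--Varchenko~\cite{TV00}, Etingof--Varchenko~\cite{EV02}]\label{thmYB}
On $V[0]$, the operators $\cR_i(x)$ and $\cR_j(y)$ commute when $|i-j|>1$, and
\[
\cR_i(x)\cR_{i+1}(x+y)\cR_i(y)=\cR_{i+1}(y)\cR_i(x+y)\cR_{i+1}(x).
\]
\end{theorem}

In the notation of \cite{EV02}, $\cR_i(x)$ is the restriction of $A_{s_i,V}(\lambda)$ to
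$V[0]$, with $x=-\langle\lambda+\rho,\alpha_i^\vee\rangle$.

Let $\nu=(\nu_1<\cdots<\nu_m)$ be a list of real numbers. Reverse it by
$\binom m2$ adjacent swaps. Whenever entries $x<y$ in positions $i,i+1$ are swapped,
multiply on the left by $\cR_i(y-x)$. By Theorem~\ref{thmYB}, the resulting
operator $\cA(\nu)$ does not depend on the sequence of swaps.

\subsection{Complementary series}
A \emph{string} of length $p$ and center $c$ is the set
$\{c-\frac{p-1}2+j:0\leq j<p\}$.

\begin{theorem}[Stein~\cite{Ste67}; see also Vogan~\cite{Vog86}]\label{thmStein}
Let $v=1$. Suppose that $\nu$ is a disjoint union of strings whose centers satisfy $|c|<1/2$, and that
this collection of strings is stable under negation. Then $\cA(\nu)$ is positive
semidefinite on $V[0]$ for every module $V$.
\end{theorem}

We recall why this is the usual unitarity statement. Consider the spherical
principal series of $GL_m(\mathbb C)$ with parameter $\nu$, normalized so that a single string with center $0$ corresponds to the
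trivial representation. Its $U(m)$-multiplicity spaces are
zero weight spaces. The long intertwining operator, normalized on the spherical
vector, acts on them by $\cA(\nu)$. It defines the invariant Hermitian form on the
irreducible spherical quotient; see Barbasch~\cite{Bar89}. A pair of strings of length $p$
and centers $\pm c$, with $0<c<1/2$, gives Stein's complementary series of $GL_{2p}(\mathbb C)$.
The general case follows by unitary induction.

\section{A trace formula}\label{sec:trace}

In this section $0<q,t<1$. We put $v=t^{1/2}$ and define $\xi>0$ by $q=t^\xi$.

\subsection{The Whittaker model}
Let $\Lambda W_N=q^{\|N\|}W_N$. For an operator $Z$ in the algebra generated by the
$\mathsf a_i$ and $\mathsf d_i$, set
\[
\tau(Z):=(1-q)(1-q^2)\cdots(1-q^{m-1})\Tr(\Lambda Z).
\]
The trace is taken in the basis $W_N$. All such $Z$ have banded matrices with bounded
entries, so the traces below converge absolutely and may be permuted cyclically.

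\begin{lemma}\label{lemtau}
For $f\in\mathcal K$ and $a\geq0$,
\[
\phi(p_{(a)}f)=\frac{(q^m;t)_a}{(q;t)_a}\,\tau(X_m^af).
\]
\end{lemma}

\begin{proof}
First let $a=0$. By Proposition~\ref{propWhit}(3), the diagonal entry of $f$ at
$W_N$ is
\[
\frac{1}{c\prod_i(t;t)_{N_i}}\int_Tf|W_N|^2\Delta_0 .
\]
By Proposition~\ref{propWhit}(4), $\tau(f)$ is therefore a constant multiple of
$\int_Tf\Delta$. Since $\tau(1)=1$, we get $\tau(f)=\phi(f)$.

For general $a$, write $Q(y)=Q'(y)E(yX_m)$, where $Q'(y)=E(yX_1)\cdots E(yX_{m-1})$.
The operator $X_i$ changes $\|N\|$ by $1$ if $i<m$, and by $1-m$ if $i=m$. Hence
\[
Q(qy)\Lambda=\Lambda\,Q'(y)E(q^myX_m).
\]
The operators $Q(y)$, $Q(qy)$, and $f$ commute. Working coefficientwise in $y$, we obtain
\begin{align*}
\Tr\bigl(\Lambda\,Q(y)Q(qy)^{-1}f\bigr)
&=\Tr\bigl(Q(qy)^{-1}\Lambda\,Q(y)f\bigr)\\
&=\Tr\bigl(\Lambda\,E(q^myX_m)^{-1}E(yX_m)f\bigr)\\
&=\sum_{a\geq0}\frac{(q^m;t)_a}{(t;t)_a}\,y^a\Tr(\Lambda X_m^af).
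\end{align*}
The last step is the $q$-binomial theorem. Compare coefficients, using \eqref{eqpk} and the case $a=0$.
\end{proof}

\subsection{Passage to the zero weight space}
Let $\mathcal O$ be the Hopf algebra of matrix coefficients of modules. For a module $V$, let
$u_V\in\End(V)\otimes\mathcal O$ be its matrix of coefficients. The map
$V\mapsto\ch_V:=(\tr\otimes1)u_V$ is a ring homomorphism from the Grothendieck ring to
$\mathcal O$. We write $\chi_V\in\mathcal K$ for the ordinary character of $V$.

Restriction to $U_i$ maps $\mathcal O$ to the quantized coordinate ring of $SL_2$. The latter is generated
by the coefficients $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$
of the two-dimensional module, with relations
\begin{gather*}
\alpha\beta=v\beta\alpha,\qquad \alpha\gamma=v\gamma\alpha,\qquad
\beta\delta=v\delta\beta,\qquad \gamma\delta=v\delta\gamma,\qquad \beta\gamma=\gamma\beta,\\
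\alpha\delta-v\beta\gamma=\delta\alpha-v^{-1}\beta\gamma=1 .
\end{gather*}
These relations are satisfied by
\[
\alpha=\mathsf a_i,\qquad \beta=-v^{N_i+1},\qquad \gamma=v^{N_i},\qquad \delta=\mathsf d_i .
\]
Taking the tensor product of these representations over $i=1,\ldots,m-1$ gives a
representation $\pi$ of $\mathcal O$ on $\mathcal K$. It is Soibelman's representation for a Coxeter
element~\cite{KS98}. By construction,
\begin{equation}\label{eqTheta}
(1\otimes\pi)u_V=\Theta_1\Theta_2\cdots\Theta_{m-1},
\end{equation}
where $\Theta_i$ is the matrix of coefficients of $V$ as a $U_i$-module, acting on the index $N_i$.

Let $L_p$ be the $p$th fundamental module. It has a weight basis $e_I$ indexed by the
$p$-subsets of $\{1,\ldots,m\}$. Let $D_I\in\mathcal O$ be the diagonal coefficient at $e_I$.

\begin{lemma}\label{lempi}
We have $\pi(\ch_V)=\overline{\chi_V}$ for every module $V$, and $\pi(D_{\{1,\ldots,m-1\}})=X_m$.
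\end{lemma}

\begin{proof}
The factor $\Theta_i$ can change a weight only by a multiple of the $i$th simple root.
The simple roots are independent, so a diagonal entry of \eqref{eqTheta} for $L_p$ is the
product of the corresponding diagonal entries of the $\Theta_i$. Thus
\[
\pi(D_I)=\prod_{i\in I,\ i+1\notin I}\mathsf a_i\prod_{i\notin I,\ i+1\in I}\mathsf d_i .
\]
This gives the second assertion. By Proposition~\ref{propWhit}(1), it also gives the
first for $V=L_p$. These modules generate the Grothendieck ring.
\end{proof}

For $0<z<1$, define
\[
\cM_i(z):=(1-z)\sum_{N_i\geq0}z^{N_i}(\Theta_i)_{N_i,N_i}\in\End(V).
\]

\begin{lemma}\label{lemM}
The operator $\cM_i(z)$ maps the weight space $V[\omega]$ to $V[s_i\omega]$. For $x>0$, the
restriction of $\cM_i(t^x)$ to $V[0]$ is $\cR_i(x)$.
\end{lemma}

\begin{proof}
A matrix coefficient of $U_i$ between vectors of weights $g$ and $h$ is a combination
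of monomials in which the number of $\alpha$'s exceeds the number of $\delta$'s by
$(g+h)/2$. It has a nonzero diagonal entry only if $g=-h$. Since $\cM_i(z)$
preserves every $U_i$-submodule, the first assertion follows.

On the irreducible $U_i$-module of highest weight $2s$, the operator $\cM_i(z)$
therefore acts on the zero weight line by its own trace. Apply Lemmas~\ref{lemtau}
and~\ref{lempi} with $m=2$ and $q=z$. They show that this trace is $\phi(\chi_s)$, where
$\chi_s=y^{-s}+\cdots+y^s$ and $y=w_1/w_2$.

By Ramanujan's ${}_1\psi_1$ summation~\cite[Section~5.2]{GR04}, the weight $\Delta$ is in this case a constant multiple of
\[
(1-y)\sum_{j\in\mathbb Z}g_jy^j,\qquad g_j:=\frac{(t/z;t)_j}{(zt;t)_j}z^j .
\]
We have $(1-y)\chi_s=y^{-s}-y^{s+1}$ and $g_{-s-1}=-g_s$. Hence
\[
\phi(\chi_s)=\frac{g_s}{g_0}=\prod_{j=1}^s\frac{z-t^j}{1-zt^j}.
\]
For $z=t^x$, this is \eqref{eqR}.
\end{proof}

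For $1\leq j\leq m$, put
\[
C_j:=\cR_{j-1}\bigl((j-1)\xi\bigr)\cdots\cR_2(2\xi)\cR_1(\xi),
\]
so that $C_1=1$.

\begin{proposition}\label{proptrace}
Let $V$ be a module and let $a\geq0$. Put $Y=L_{m-1}^{\otimes a}\otimes V$, and let $\Pi$ be the orthogonal
projection of $Y$ onto $e_{\{1,\ldots,m-1\}}^{\otimes a}\otimes V$. Then
\[
\phi\bigl(p_{(a)}\overline{\chi_V}\bigr)=\frac{(q^m;t)_a}{(q;t)_a}\,\tr_{Y[0]}(\Pi C_m).
\]
The projection $\Pi$ commutes with $\cR_i(x)$ for all $i\leq m-2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lempi},
$X_m^a\overline{\chi_V}=\pi(D_{\{1,\ldots,m-1\}}^a\ch_V)=(\tr\otimes\pi)(\Pi u_Y)$.
Since $q^{\|N\|}=\prod_i(q^i)^{N_i}$, equation \eqref{eqTheta} gives
\[
\tau(X_m^a\overline{\chi_V})=\tr_Y\bigl(\Pi\cM_1(q)\cM_2(q^2)\cdots\cM_{m-1}(q^{m-1})\bigr).
\]
The product of the $\cM_i$ moves weights by a Coxeter element, which fixes only the
zero weight. By Lemma~\ref{lemM}, the right side is therefore $\tr_{Y[0]}(\Pi C_m^*)$. This number is real,
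because the left side is, so it equals $\tr_{Y[0]}(\Pi C_m)$. Now apply Lemma~\ref{lemtau}.

For $i\leq m-2$, the vector $e_{\{1,\ldots,m-1\}}$ is $U_i$-invariant. Hence the image of $\Pi$ and its
orthogonal complement are $U_i$-submodules.
\end{proof}

\begin{example}
Let $m=3$ and $a=0$, let $V$ be the adjoint module, and pass to the limit $v=1$. Then $V[0]$ is the
reflection representation of $S_3$, and $\cR_i(x)=(1+xs_i)/(1+x)$. With $\theta=1/\xi$,
\[
\tr C_3=\frac{2-2\xi^2}{(1+\xi)(1+2\xi)}=\frac{2(\theta-1)}{\theta+2}.
\]
This is the coefficient of $s_{21}$ in the Jack polynomial $P_{(3)}^{(1/\theta)}$, in agreement with Lemma~\ref{lemcoef}.
\end{example}

\section{Main proof}\label{sec:main}

\subsection{The longest element}
For $1\leq j\leq m$, let $\cA_j:=C_1C_2\cdots C_j$. The operator $C_j$ moves the first
entry of the list $(0,\xi,\ldots,(j-1)\xi)$ to the end. Hence $\cA_j$ is the operator
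$\cA(0,\xi,\ldots,(j-1)\xi)$ for the subalgebra $U_v(\mathfrak{sl}_j)$.

\begin{proposition}\label{propPSD}
If $1/\xi\in\cW_m$ and $0<v\leq1$, then $\cA_j$ is self-adjoint and positive semidefinite on $V[0]$
for every module $V$ and every $j\leq m$.
\end{proposition}

\begin{proof}
We have $\cW_m\subseteq\cW_j$ for $2\leq j\leq m$, so by restriction it is enough to treat $j=m$. We may assume that $V$ is
irreducible.

Read a sequence of swaps backward and negate all the entries. This shows that
$\cA(\nu)^*=\cA(-\nu_m,\ldots,-\nu_1)$. For an arithmetic progression the second list
is a translate of the first, so $\cA_m$ is self-adjoint.

Suppose that $(m-1)\xi<1$. As the common difference decreases from $\xi$ to $0$, every factor of $\cA_m$
stays invertible, and the product ends at the identity. Thus $\cA_m$ is positive definite.

It remains to treat $\xi=1/k$ with $1\leq k\leq m-1$. Write $m=kp+s$ with $0\leq s<k$, and center
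the list at $0$. Grouping its entries by their classes modulo $1$ splits it into $k$ strings.
There are $s$ strings of length $p+1$, with centers
\[
\frac{2i-s+1}{2k}\qquad(0\leq i<s),
\]
and $k-s$ strings of length $p$, with centers
\[
\frac{2i-k-s+1}{2k}\qquad(s\leq i<k).
\]
Each family of centers is symmetric about $0$ and lies in $(-1/2,1/2)$. By
Theorem~\ref{thmStein}, $\cA_m$ is positive semidefinite when $v=1$.

We claim that the rank of $\cA_m$ does not depend on $v$. Reverse the list in three
stages. First gather each string into a block of consecutive positions, keeping it
increasing. Then reverse each block. Finally sort the list into decreasing order. Each
pair of entries is swapped once, so
\[
\cA_m=T'\,\Omega\,T,
\]
where the three factors come from the three stages.

The factors $T$ and $T'$ swap only entries from different strings. Their differences are not integers, so $T$ and
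$T'$ are invertible. Let $i$ be a node inside a block. We can arrange that the last swap of the second stage
occurs at $i$, and it then contributes $\cR_i(1)$. Thus the image of $\Omega$ consists of vectors that are
$U_i$-invariant for all such $i$. On these vectors $\Omega$ is the identity. The rank of
$\Omega$ is therefore the dimension of the space of invariants in $V[0]$ for the derived algebra of a Levi subalgebra.
This dimension depends only on the character of $V$, which proves the claim.

In the orthonormal Gelfand--Tsetlin basis, the entries of $\cA_m$ are continuous in
$v\in(0,1]$. A continuous family of self-adjoint matrices of constant rank has constant
signature. The proposition follows.
\end{proof}

\subsection{Positivity of the trace}
When $1/\xi$ is a small integer, the form defined by $\cA_{m-1}$ is degenerate. The next proof shows that its radical
contributes nothing to the trace.

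\begin{proposition}\label{proppos}
Suppose that $1/\xi\in\cW_m$, and let $Y$ be a module. Let $\Pi$ be an orthogonal projection of $Y[0]$ that
commutes with $\cR_i(x)$ for all $i\leq m-2$. Then $\tr_{Y[0]}(\Pi C_m)\geq0$.
\end{proposition}

\begin{proof}
We regard all of the following operators as acting on the image of $\Pi$. Put
\[
R:=\Pi\,\cR_{m-1}\bigl((m-1)\xi\bigr),\qquad C:=\Pi C_m=RC_{m-1},\qquad B:=\cA_{m-1}.
\]
By Proposition~\ref{propPSD}, both $B$ and $BC=\Pi\cA_m$ are self-adjoint and positive
semidefinite. In particular,
\begin{equation}\label{eqBC}
BC=C^*B,
\end{equation}
so $C$ preserves $\ker B$. On the quotient by $\ker B$, the operator $B$ defines an inner product, and
$C$ is self-adjoint and positive semidefinite for it. The trace of $C$ on the quotient is thus
nonnegative.

We finish by showing that $C$ is nilpotent on $\ker B$. We claim that, for $1\leq p\leq m-1$,
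\begin{equation}\label{eqpower}
C^p=Z_p\,C_{m-p+1}\cdots C_{m-1}\,C,
\end{equation}
where $Z_1=1$ and $Z_p$ is a product of copies of $R$ and of operators $\cR_i$ with
$m-p+1\leq i\leq m-2$. For $p=1$ there is nothing to prove.

Suppose that \eqref{eqpower} holds for some $p<m-1$. Write $C=Z'C_{m-p}$, where $Z'$ is a product of $R$ and of
operators $\cR_i$ with $m-p\leq i\leq m-2$. The operator $C_{m-p}$ involves only nodes $i\leq m-p-1$, so it
commutes with $Z_p$. Hence
\[
C^{p+1}=Z'Z_p\,C_{m-p}C_{m-p+1}\cdots C_{m-1}\,C,
\]
which completes the induction.

For $p=m-1$, equations \eqref{eqpower} and \eqref{eqBC} give $C^{m-1}=Z_{m-1}BC=Z_{m-1}C^*B$.
This operator vanishes on $\ker B$.
\end{proof}

\begin{corollary}\label{corpos}
Let $t=q^\theta$, with $0<q<1$ and $\theta\in\cW_m$. For every character $\chi$ of $SU(m)$ and every $a\geq0$,
\[
\phi(\chi\,p_{(a)})\geq0\qquad\text{and}\qquad\phi(\chi\,\overline{p_{(a)}})\geq0 .
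\]
\end{corollary}

\begin{proof}
The conjugate of a character is a character, and $\xi=1/\theta$. The first inequality thus follows from
Propositions~\ref{proptrace} and~\ref{proppos}. The second follows from the first, because
$\Delta$ is invariant under $w\mapsto\bar w$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thmmain}--\ref{thmCBE}}

\begin{proof}[Proof of Theorem~\ref{thmWallach}]
Assume (1), and let $\mu$ be near-rectangular with $m$ columns. By \eqref{eqpk}, in cases (i), (ii), and
(iii) the function $p_{\mu'}$ on $T$ has the form $e_j$, $p_{(a)}$, and
$\overline{p_{(a)}}$, respectively. The functions $s_{\lambda'}$ and
$s_{\lambda'}\overline{e_j}$ are characters or zero. In each case Corollary~\ref{corpos} gives
$\phi(s_{\lambda'}\overline{p_{\mu'}})\geq0$. Lemma~\ref{lemcoef} now gives (2).
Clearly (2) implies (3).

Suppose that $\theta\notin\cW_m$. Then $\theta$ is not an integer and $\lfloor\theta\rfloor+2\leq m$.
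By the Cauchy identity and the hook-content formula, $P_{(m)}(X;q,q^\theta)$ is a positive multiple of
\begin{equation}\label{eqrow}
\sum_{\lambda\vdash m}q^{n(\lambda)}\prod_{u\in\lambda}\frac{1-q^{\theta+c(u)}}{1-q^{h(u)}}\;s_\lambda ,
\end{equation}
where $c(u)$ and $h(u)$ are the content and hook length of $u$. Let $\lambda$ be the hook with
$\lfloor\theta\rfloor+2$ rows. None of its factors vanishes, and exactly one is negative. So (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
If $\mu$ has one column, then $P_\mu=e_n$. Otherwise, every positive integer $k$ lies in $\cW_{\mu_1}$,
and Theorem~\ref{thmWallach} applies. In both cases $H^{(k)}_{\lambda\mu}(q)\geq0$ for $0<q<1$.
Continuity and \eqref{eqpal} extend this to all $q\geq0$. Finally,
$H^{(k)}_{\lambda\mu}(1)=k^n\langle J_\mu^{(1/k)},s_\lambda\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCBE}]
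Put $\theta=2/\beta$. A character of nonzero degree has mean zero. Every irreducible character of degree zero is of the form
$s_{\lambda'}(w)(w_1\cdots w_m)^{-r}$, with $r\geq1$ and $|\lambda|=mr$.

The ensemble is the orthogonality measure for the Jack polynomials with parameter $\theta$
\cite[Section~VI.10]{Mac95}. As in Lemma~\ref{lemcoef}, the mean of this character is the coefficient of $s_\lambda$ in
the Jack polynomial $P^{(1/\theta)}_{(m^r)}$. This polynomial is the limit of
$P_{(m^r)}(X;q,q^\theta)$ as $q\to1$. If $\theta\in\cW_m$, the mean is nonnegative by Theorem~\ref{thmWallach}.
If $\theta\notin\cW_m$, take $r=1$ and the hook used after \eqref{eqrow}. The mean is then a positive multiple of
$\prod_{u\in\lambda}(\theta+c(u))$, which is negative.
\end{proof}

\subsection{Proof of Theorem~\ref{thmlarge}}
There are finitely many $\lambda\vdash n$, so we may fix one. We may assume that $n\geq2$ and
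$\lambda\leq\mu$. Then the Kostka number $K:=K_{\lambda'\mu'}(1)$ is positive. Write
\[
\langle J_\mu(X;q,t),s_\lambda\rangle=\sum_jA_j(q)t^j,
\]
and let $b_j(x)$ be the coefficient of $q^x$ in the power series $A_j(q)/(1-q)^n$. The coefficient of $q^e$ in
$H^{(k)}_{\lambda\mu}$ is
\[
h(e)=\sum_jb_j(e-kj).
\]
By \eqref{eqpal}, it is enough to prove that $h(e)\geq0$ for $0\leq e\leq D/2$.

If $e<k$, then $h(e)=b_0(e)$. This is nonnegative, since $A_0(q)=K_{\lambda'\mu'}(q)$ by \eqref{eqspecial}.

Now let $k\leq e\leq D/2$. Put $L:=n(\mu)+n$ and $x_+:=\max(x,0)$. For integers $x$,
\[
b_j(x)=A_j(1)\frac{x_+^{n-1}}{(n-1)!}+O\bigl((1+|x|)^{n-2}\bigr).
\]
Therefore, uniformly for $0\leq e\leq Lk$,
\begin{equation}\label{eqspline}
h(e)=k^{n-1}S(e/k)+O(k^{n-2}),\qquad S(y):=\sum_jA_j(1)\frac{(y-j)_+^{n-1}}{(n-1)!}.
\end{equation}
By \eqref{eqspecial},
\[
\sum_jA_j(1)t^j=K\prod_{u\in\mu}\bigl(1-t^{l(u)+1}\bigr).
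\]
Taking Laplace transforms, we see that $S$ is $K$ times the convolution of the indicator functions of the $n$
intervals $[0,l(u)+1]$. Their lengths sum to $L$, so $S$ is continuous and strictly positive on $(0,L)$.

We have $L\geq2$, and $D/(2k)\to L/2$ as $k\to\infty$. For large $k$, the ratio $e/k$ thus lies in the compact
subinterval $[1,3L/4]$ of $(0,L)$. On this interval $S$ is bounded below by a positive constant.
Equation \eqref{eqspline} now gives $h(e)>0$ for all sufficiently large $k$. \qed

\end{document}
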